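\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\betaN{\beta\N}
\newcommand\Nstar{\N^*}
\newcommand\cee{\mathfrak{c}}
\newcommand\CH{\mathsf{CH}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\calA{\mathcal{A}}
\newcommand\cl{\operatorname{cl}}
\newcommand\St{\operatorname{St}}
\newcommand\osc{\operatorname{osc}}
\newcommand\restr{\mathbin\upharpoonright}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}

\begin{document}

\title[Small $F$-spaces and subspaces of $\Nstar$]
      {Small zero-dimensional $F$-spaces\\
       and the dimension of subspaces of $\Nstar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in $\ZFC$ two zero-dimensional spaces that are not strongly
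zero-dimensional: an $F$-space of weight~$\cee$, which is the least possible
weight, and a subspace of~$\Nstar$.
Under $\CH$ every subspace of~$\Nstar$ has covering dimension at most one, and
those that are $F$-spaces are strongly zero-dimensional.
If $\CH$ fails then $\Nstar$ contains $F$-spaces of every covering dimension.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about zero-dimensional spaces of positive covering dimension that
are $F$-spaces, or subspaces of $\Nstar=\betaN\setminus\N$, or both.

The classical zero-dimensional spaces of positive covering dimension are due to
Dowker~\cite{Dowker} and Roy~\cite{Roy}.
The first $F$-spaces of this kind were found by Dow and Hart~\cite{DH}.
Their examples can have any covering dimension and their weight
is~$\aleph_2^{\aleph_0}$, which under~$\CH$ is larger than~$\cee$.
They observed that the weight must be at least~$\cee$, and they left three
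questions, the last two under~$\CH$.
The first asks for a subspace of~$\Nstar$ that is not strongly
zero-dimensional.
The second asks whether zero-dimensional $F$-spaces of weight~$\aleph_1$ must be
strongly zero-dimensional.
The third asks whether $\dim$, $\operatorname{ind}$ and $\operatorname{Ind}$
agree on $F$-spaces of that weight, as Hart and Van~Mill~\cite{HvM1} had shown
for compact ones.
The first question is also Question~20 in~\cite{HvM2}, where it is asked in
addition whether the covering dimensions of the subspaces of~$\Nstar$ have an
upper bound.
We answer all of these questions.

Section~\ref{sec.prelim} collects the facts that we use.
In section~\ref{sec.small} we construct, in~$\ZFC$, a zero-dimensional $F$-space
of weight~$\cee$ and covering dimension~$1$.
Under~$\CH$ it answers the second and third questions in the negative.
In section~\ref{sec.subspace} we construct, again in~$\ZFC$, a subspace
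of~$\Nstar$ that is not strongly zero-dimensional.

One would like to have a single space with both properties, and to have it in
every dimension.
This turns out to be possible if and only if $\CH$ fails.
In section~\ref{sec.notCH} we show that if $\CH$ fails then $\Nstar$ contains
$F$-spaces of all covering dimensions.
In section~\ref{sec.CH} we show that under~$\CH$ all subspaces of~$\Nstar$ have
covering dimension at most~$1$, and all $F$-spaces among them have covering
dimension at most~$0$.
Section~\ref{sec.questions} sums up and says what remains open.

\section{Preliminaries}\label{sec.prelim}

All spaces are Tychonoff and $\N=\{1,2,3,\dots\}$.
For undefined notions see \cite{Engelking} and~\cite{GJ}.

Covering dimension is defined by means of finite cozero covers, so
$\dim X=\dim\beta X$.
A non-empty space is strongly zero-dimensional iff $\dim X=0$, iff any two
completely separated sets are separated by a clopen set.
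A compact space~$K$ satisfies $\dim K\le n$ iff every continuous map
$K\to\R^{n+1}$ is a uniform limit of continuous maps that omit the origin,
see \cite[Section~3.3]{Pears}.
Applied to~$\beta X$ this gives the following criterion.
\begin{itemize}
\item[(D)] $\dim X\le n$ iff every bounded continuous map $X\to\R^{n+1}$ is a
uniform limit of bounded continuous maps that are bounded away from the origin.
\end{itemize}

A space~$X$ is an \emph{$F$-space} if for every bounded continuous $g:X\to\R$
there is a continuous $k:X\to[-1,1]$ with $g=k\cdot|g|$.
Equivalently, disjoint cozero sets are completely separated.
The space $\Nstar$ is an $F$-space, and so is every closed subspace of a compact
$F$-space; see \cite[14.25--14.27]{GJ}.
In a compact zero-dimensional $F$-space finitely many pairwise disjoint cozero
sets have pairwise disjoint closures, so they can be expanded to a clopen
partition.
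We also need the following well-known fact.

\begin{lemma}\label{lem.Pset}
Let $\Sigma$ be a cozero set in a compact $F$-space and let $T$ be a
$\sigma$-compact set disjoint from~$\cl\Sigma$.
Then $\cl T\cap\cl\Sigma=\emptyset$.
\end{lemma}

\begin{proof}
Every compact subset of~$T$ is contained in a cozero set that misses~$\Sigma$,
hence so is~$T$.
\end{proof}

A \emph{$P$-space} is a space in which $G_\delta$-sets are open.
A continuous map from a $P$-space to a metric space is locally constant.
The next theorem is due to Van~Douwen; see \cite{DvM}, and the comments on
Question~16 in~\cite{HvM2} for a proof.

\begin{theorem}\label{thm.vD}
Every $P$-space of weight at most~$\cee$ can be embedded in~$\betaN$.
\end{theorem}

\begin{corollary}\label{cor.product}
If $L$ is a $P$-space of weight at most~$\cee$ then $\betaN\times L$ can be
embedded in~$\betaN$.
\end{corollary}

\begin{proof}
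Assume $L\subseteq\betaN$.
For $A\subseteq\N\times\N$ put $A_n=\{k:\langle n,k\rangle\in A\}$, and for
$x\in\betaN$ and $y\in L$ let $x\otimes y$ be the ultrafilter
$\{A:\{n:A_n\in y\}\in x\}$.
As $L$~is a $P$-space the set $\{n:A_n\in y\}$ is a locally constant function
of~$y$.
So $\otimes:\betaN\times L\to\beta(\N\times\N)$ is continuous.
The extensions of the two projections of $\N\times\N$ provide a continuous left
inverse.
\end{proof}

\section{An $F$-space of weight $\cee$}\label{sec.small}

\begin{theorem}\label{thm.small}
There is a zero-dimensional $F$-space~$X$ of weight~$\cee$ with $\dim X=1$.
\end{theorem}

The space is built along a tree of height~$\omega_1$.
Every node carries finite rows of points, of all lengths.
A clopen set that separates the ends of the rows must make a jump in each row,
and these jumps are passed on to a higher node.
This produces a branch at which the set is not clopen; Roy's
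argument in~\cite{Roy} follows a branch in a similar way.
A real-valued function can cross the rows in ever smaller steps, and this makes
the space an $F$-space.

\subsection*{The points}
Let $\Pi=\prod_{m\in\N}\{0,\dots,m-1\}$.
A \emph{node} of level $\alpha<\omega_1$ is a function from the ordinal interval
$(0,\alpha]$ to $\Pi\times\omega_1$; the empty function is the \emph{root}.
Nodes are ordered by extension, and $t\restr\beta$ is the predecessor of~$t$ of
level~$\beta$.
There are $\cee$ nodes.
A \emph{branch} is a function from $(0,\omega_1)$ to $\Pi\times\omega_1$; it
passes through the nodes that it extends.

The \emph{vertices} of a node~$t$ are the triples $\langle t,m,i\rangle$ with
$m\in\N$ and $0\le i\le m$.
For fixed~$m$ they form the $m$th \emph{row} of~$t$, with \emph{left end}
$\langle t,m,0\rangle$ and \emph{right end} $\langle t,m,m\rangle$.

For every countable limit ordinal~$\alpha$ fix a strictly increasing sequence
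$\langle\alpha_n:n\in\N\rangle$ with supremum~$\alpha$.
Let $t$ be a node of level $\alpha>0$, with $t(\alpha)=\langle e,\gamma\rangle$.
We define two one-to-one sequences of vertices of predecessors of~$t$:
\begin{align*}
a^t_n&=\langle t\restr\beta,n,e(n)\rangle,&
b^t_n&=\langle t\restr\beta,n,e(n)+1\rangle&&\text{if $\alpha=\beta+1$;}\\
a^t_n&=\langle t\restr\alpha_n,1,0\rangle,&
b^t_n&=\langle t\restr\alpha_n,1,1\rangle&&\text{if $\alpha$ is a limit.}
\end{align*}
Note that they do not depend on~$\gamma$.
The \emph{connectors} of~$t$ are the pairs $\langle v,n\rangle$, where $v$~is an
end of a row of~$t$ and $n\in\N$.
The \emph{source} of $\langle v,n\rangle$ is $a^t_n$ if $v$~is a left end, and
$b^t_n$ if $v$~is a right end.
The root has no connectors.

The set~$X$ consists of all vertices, connectors and branches, regarded as three
disjoint sets.

\subsection*{The topology}
Fix a free ultrafilter~$u$ on~$\N$.
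Connectors are isolated.
A basic neighbourhood of a vertex~$v$ consists of
\begin{itemize}
\item the vertex $v$ itself,
\item all but countably many of the connectors with source~$v$, and
\item if $v$ is an end in a node other than the root, the connectors
      $\langle v,n\rangle$ with $n$ in some member of~$u$.
\end{itemize}
We write $\St(v)$ for the largest of these sets.

For a node~$t$ of successor level let $W_t$ consist of the branches through~$t$,
the vertices of all nodes $s\ge t$, the connectors that have one of these
vertices as their source, and the connectors of~$t$.
Every connector in~$W_t$ is a connector of a node $s\ge t$, so
$W_s\cap W_t=\emptyset$ if $s$ and~$t$ are incomparable.
If $s>t$ has successor level then its sources lie in its immediate predecessor,
so $W_s\subseteq W_t$.
The basic neighbourhoods of a branch are the sets~$W_t$ that contain it.
They form a decreasing $\omega_1$-sequence whose intersection contains only that
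branch.

Each $W_t$ is open, because for $s>t$ all but finitely many of the $a^s_n$
and~$b^s_n$ lie in nodes~$\ge t$.
It is closed as well.
Indeed, a branch outside~$W_t$ passes through a node of successor level that is
incomparable with~$t$.
If $v$ is a vertex outside~$W_t$ then $\St(v)\cap W_t$ consists of connectors
of~$t$ with source~$v$, and there are only countably many of those.

The basic neighbourhoods of a vertex~$v$ are clearly open.
They are closed because $\St(v)\cap\St(w)$ contains at most one point, a
connector, when $w\neq v$, and because $\St(v)\cap W_t=\emptyset$ when the level
of~$t$ exceeds that of the node of~$v$ by at least two.

Thus $X$ is a zero-dimensional $T_1$-space.
It has $\cee$ isolated points and $\cee$ basic sets, so its weight is~$\cee$.

\subsection*{Constructing continuous maps}
One recursion gives both the $F$-space property and the upper bound for the
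dimension.

\begin{lemma}\label{lem.select}
Let $g:X\to\R^d$ be continuous, let $Q\subseteq\R^d$ be compact, and let $\Phi$
be a closed subset of $\R^d\times Q$.
Assume there is an $\ell$ such that for every $y\in g[X]$ the section
$\Phi_y=\{z:\langle y,z\rangle\in\Phi\}$ is non-empty and any two of its points
are joined in~$\Phi_y$ by a path of length at most~$\ell$.
Then there is a continuous $k:X\to Q$ with $k(x)\in\Phi_{g(x)}$ for all~$x$.
\end{lemma}

\begin{proof}
We define $k$ on the connectors and vertices of each node~$t$, by recursion on
the level.
Where we prescribe no value, $k(x)$ is an arbitrary point of~$\Phi_{g(x)}$.
\begin{enumerate}
\item If $c$ is a connector of~$t$ with source~$w$, and $g(c)=g(w)$, then
      $k(c)=k(w)$.
\item If $t$ is not the root and $v$ is an end in~$t$ then
      $k(v)=\lim_{n\to u}k(\langle v,n\rangle)$.
      This lies in $\Phi_{g(v)}$, as $g$~is continuous and $\Phi$~is closed.
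\item If $g$ has a constant value~$y$ on the vertices of~$t$ then we fill in
      the $m$th row with points of~$\Phi_y$ so that consecutive values are at
      most $\ell/m$ apart.
      If the two ends have the same value then we use that value throughout
      the row.
\end{enumerate}
If $w$ is a vertex then $g(c)=g(w)$ for all but countably many connectors~$c$
with source~$w$.
So (1) and~(2) make $k$ continuous at the vertices.

Let $x$ be a branch.
Since its basic neighbourhoods form a decreasing $\omega_1$-sequence, $g$~is
constant on one of them, say~$W_t$.
By~(1), every connector whose source lies in a node~$\ge t$ has the same
$k$-value as its source.
Let $s$ and $s^+$ be the next two nodes after~$t$ on~$x$.
By~(3) we have $|k(a^s_n)-k(b^s_n)|\le\ell/n$, so these two sequences have the
same $u$-limit,~$r$ say.
By (2) and~(3) all vertices of~$s$ have the value~$r$.
By induction on the level the same holds for every node $s'>s$, because all but
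finitely many of the $a^{s'}_n$ and~$b^{s'}_n$ lie in nodes~$\ge s$.
Hence $k$ has the value~$r$ on all vertices and connectors in~$W_{s^+}$.

We put $k(x)=r$; this belongs to~$\Phi_{g(x)}$ because $g$~is constant on~$W_t$.
Every neighbourhood of a branch contains vertices, so all branches in~$W_{s^+}$
receive the value~$r$.
Thus $k$ is continuous at~$x$.
\end{proof}

Taking $\Phi=\{\langle y,z\rangle\in\R\times[-1,1]:y=z|y|\}$ we see that $X$ is
an $F$-space.

Next let $g:X\to\R^2$ be bounded and continuous, and let $\varepsilon>0$.
Let $G$ be the grid of points with at least one coordinate in
$\varepsilon(\Z+\frac12)$.
Let $\Phi_y=\{z\in G\cap Q:\|z-y\|_\infty\le\varepsilon\}$, where $Q$~is a
sufficiently large closed square.
The lemma applies with $\ell=6\varepsilon$ and yields a map into~$G$ that is
within~$\varepsilon$ of~$g$.
By~(D) we have $\dim X\le1$.

\subsection*{Failure of strong zero-dimensionality}
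The clopen sets $\St(v)$, for $v$ a vertex of the root, are pairwise disjoint.
So the left ends and the right ends of the root lie in two disjoint cozero sets,
and as $X$~is an $F$-space they are completely separated.

Suppose that a clopen set~$C$ contains these left ends and misses these right
ends.
Call a node \emph{split} if all its left ends are in~$C$ and none of its right
ends is.
The root is split, and we construct a branch all of whose nodes are split.

Assume the nodes of all levels below~$\alpha$ have been chosen.
If $\alpha=\beta+1$ then the $n$th row of the node of level~$\beta$ has a
position $e(n)$ that is in~$C$ while position $e(n)+1$ is not; this defines
$e\in\Pi$.
If $\alpha$ is a limit then let $e\in\Pi$ be arbitrary.
For $\gamma<\omega_1$ let $t_\gamma$ be the node of level~$\alpha$ that extends
the chosen nodes and has last value $\langle e,\gamma\rangle$.
The nodes~$t_\gamma$ share their sequences $\langle a_n\rangle_n$ and
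$\langle b_n\rangle_n$, and in both cases $a_n\in C$ and $b_n\notin C$ for
all~$n$.

As $C$ is clopen, only countably many connectors have some~$a_n$ as their source
and lie outside~$C$, and only countably many have some~$b_n$ as their source and
lie in~$C$.
Take $\gamma$ such that none of these is a connector of~$t_\gamma$.
Then $\langle v,n\rangle\in C$ for all left ends~$v$ of~$t_\gamma$ and all~$n$,
and $\langle v,n\rangle\notin C$ for all right ends~$v$ and all~$n$.
Since $v$ is a limit of the points $\langle v,n\rangle$, the node $t_\gamma$ is
split.

Every neighbourhood of the resulting branch contains all vertices of a split
node, so it meets both $C$ and its complement.
This contradiction completes the proof of Theorem~\ref{thm.small}.

\section{A subspace of $\Nstar$}\label{sec.subspace}

\begin{theorem}\label{thm.subspace}
There is a subspace of $\Nstar$ that is not strongly zero-dimensional.
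\end{theorem}

As $\betaN$ embeds in~$\Nstar$ it suffices to work in~$\betaN$.
We first build finite chains of planks, in the spirit of the Tychonoff
corkscrew, and then let their length tend to infinity.

\subsection*{Chains of planks}
Let $L=\omega_1\cup\{\infty\}$, where the points of~$\omega_1$ are isolated and
the neighbourhoods of~$\infty$ are co-countable.
We define compact spaces $K_0\subseteq K_1\subseteq\cdots$, each embeddable
in~$\betaN$.
The space $K_0$ has one point.
Given $K_i$, use Corollary~\ref{cor.product} to embed $K_i\times L$ in~$\betaN$,
let $K_{i+1}$ be the closure of the image, and identify $K_i$ with
$K_i\times\{\infty\}$.

Put $\Gamma_0=K_0$.
Given $\Gamma_i\subseteq K_i$ let
$$
V_i=\Gamma_i\times\omega_1\subseteq K_{i+1}
\qquad\text{and}\qquad
D_i=V_i\times\omega_1\subseteq K_{i+2}.
$$
Let $\Gamma_{i+1}$ be the set of accumulation points in~$K_{i+1}$ of the sets
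$\{c\}\times A$, where $c\in\Gamma_i$ and $A\subseteq\omega_1$ is countably
infinite.
Thus $\Gamma_{i+1}\subseteq\cl V_i$ and $V_i\subseteq\cl D_i$.

\begin{lemma}\label{lem.apart}
If $j\neq i$ then $D_i\cap\cl D_j=\emptyset$.
If $j\notin\{i-1,i\}$ then $V_i\cap\cl D_j=\emptyset$.
\end{lemma}

\begin{proof}
We have $\cl D_j\subseteq K_{j+2}$, while $D_i$ misses~$K_{i+1}$ and $V_i$
misses~$K_i$.
This settles the cases with $j<i$.

Let $j>i$.
We have $\cl D_j\cap K_{j+1}=\cl V_j$, and
$\cl V_l\cap K_l=\cl\Gamma_l\subseteq\cl V_{l-1}$ for all $l\ge1$.
Hence $\cl D_j\cap K_{i+2}\subseteq\cl V_{i+1}$, and therefore
$$
\cl D_j\cap(K_{i+1}\times L)\subseteq(\cl\Gamma_{i+1})\times L .
$$
For $\beta<\omega_1$ the set $K_i\times\{\beta\}$ is compact and open in a dense
subspace of~$K_{i+1}$, so it is open in~$K_{i+1}$.
It meets each set $\{c\}\times A$ in at most one point, so it
misses~$\Gamma_{i+1}$.
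It follows that $V_i\cap\cl\Gamma_{i+1}=\emptyset$, and so $\cl D_j$ misses
$V_i\times L=V_i\cup D_i$.
\end{proof}

\begin{lemma}\label{lem.chain}
Let $m\ge1$ and $D=D_0\cup\dots\cup D_m$.
If $D_0\subseteq C\subseteq D\setminus D_m$ then some point of
$V_1\cup\dots\cup V_m$ belongs to $\cl C\cap\cl(D\setminus C)$.
\end{lemma}

\begin{proof}
Suppose not, and put $O=K_{m+2}\setminus\cl(D\setminus C)$.
We show by induction that for every $i\le m$ there are $c\in\Gamma_i$ and a
countably infinite $A\subseteq\omega_1$ with $\{c\}\times A\subseteq O$.
For $i=0$ this holds because $V_0\subseteq O$, by Lemma~\ref{lem.apart}.

Let $c$ and $A$ be given for some $i<m$.
For each $v\in\{c\}\times A$ the open set~$O$ contains all but countably many
points of $\{v\}\times\omega_1\subseteq D_i$, and these points belong to~$C$.
So for all but countably many~$\gamma$ we have
$(\{c\}\times A)\times\{\gamma\}\subseteq C$.
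Let $c'\in\Gamma_{i+1}$ be an accumulation point of $\{c\}\times A$.
For those~$\gamma$ the point $\langle c',\gamma\rangle$ lies in
$V_{i+1}\cap\cl C$, and hence in~$O$ by our assumption.

For $i=m$ we obtain a contradiction, since
$V_m\subseteq\cl D_m\subseteq\cl(D\setminus C)$.
\end{proof}

\subsection*{The space}
Partition $\N$ into infinite sets~$I_m$ ($m\in\N$).
Put a copy of~$K_{m+2}$ in~$\cl I_m$, and for $i\le m$ let $D^m_i$ and~$V^m_i$
be the copies of $D_i$ and~$V_i$.
Let $Y$ be the union of all the sets~$D^m_i$, and define $f:Y\to[0,1]$ to
be~$i/m$ on~$D^m_i$.
By Lemma~\ref{lem.apart} the function~$f$ is continuous.

Let $R$ be the set of all points $\lim_{m\to p}v_m$, where $p\in\Nstar$ and
$v_m\in V^m_1\cup\dots\cup V^m_m$ for all~$m$.
Our space is $X=Y\cup R$; note that $Y$~is dense in it.

Consider such a point $y=\lim_{m\to p}v_m$, with $v_m\in V^m_{i_m}$.
By Lemma~\ref{lem.apart} there is a clopen set $U_m\subseteq\cl I_m$ around~$v_m$
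on which $f$~takes no values other than $(i_m-1)/m$ and~$i_m/m$.
For $M\in p$ the closure of $\bigcup_{m\in M}U_m$ is a neighbourhood of~$y$ that
meets~$Y$ only in $\bigcup_{m\in M}U_m$.
So $f$ has the limit $\lim_{m\to p}i_m/m$ at~$y$.
As $f$ has a limit at every point of~$X$ it extends continuously to~$X$.

Suppose a clopen subset~$C$ of~$X$ contains $f^{-1}(0)$ and misses $f^{-1}(1)$.
Lemma~\ref{lem.chain} gives, for every~$m$, a point
$v_m\in V^m_1\cup\dots\cup V^m_m$ that lies in the closures in~$\betaN$ of both
$C$ and $X\setminus C$.
Then $\lim_{m\to p}v_m$ lies in both closures too, and it belongs to~$X$.
This contradiction proves Theorem~\ref{thm.subspace}.

\section{When $\CH$ fails}\label{sec.notCH}

\begin{theorem}\label{thm.notCH}
If $\cee\ge\aleph_2$ then for every $n\in\N\cup\{\infty\}$ there is an $F$-space
$X\subseteq\Nstar$ with $\dim X=n$.
\end{theorem}

It is enough to treat finite~$n$; for $n=\infty$ place the finite-dimensional
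examples in disjoint clopen copies of~$\Nstar$ and take their union.
As in~\cite{DH} we use a family of zero-dimensional remainders indexed by a
$P$-space.
The part played there by the remainder of a sum of continua is played here by
the Higson corona of a sequence of grids.

\subsection*{A plank and some grids}
Give $\omega_1+1$ and $\omega_2+1$ the topologies in which the last point has
its usual neighbourhoods and all other points are isolated.
Let $B$ be the product $(\omega_2+1)\times(\omega_1+1)$ without the point
$\langle\omega_2,\omega_1\rangle$.
This is a $P$-space of weight~$\aleph_2$, and its edges
$E_0=\omega_2\times\{\omega_1\}$ and $E_1=\{\omega_2\}\times\omega_1$ are
disjoint closed sets.
If $H$ is any locally constant map on~$B$ then
\begin{equation}\label{eq.plank}
H[E_0]\cap H[E_1]\neq\emptyset .
\end{equation}
Indeed, there is $\alpha<\omega_2$ with $H(\alpha,\beta)=H(\omega_2,\beta)$ for
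all $\beta<\omega_1$, and then there is $\beta<\omega_1$ with
$H(\alpha,\beta)=H(\alpha,\omega_1)$.

Let $S$ be the discrete sum of the grids $S_m=\{0,\dots,m\}^n$, for $m\in\N$.
We use the maximum metric on each grid, and call two of its points
\emph{adjacent} if their distance is at most~$1$.
For $i\in\{0,1\}$ let $s\sim_it$ mean that $s$ and~$t$ are in the same grid and
$\lfloor(s_l+i)/2\rfloor=\lfloor(t_l+i)/2\rfloor$ for all~$l$.
Equivalent points are adjacent.
Conversely, if $s$ and~$t$ are adjacent then $s\sim_0r\sim_1t$ for some~$r$, as
one checks coordinatewise.

Every member of~$C(S^*)$ has the form $c^*=\beta c\restr S^*$ for a bounded
$c:S\to\R$, which is determined up to a function that tends to~$0$.
Let $\calA_i$ be the set of all~$c^*$ with $c$~constant on the classes
of~$\sim_i$.
For an arbitrary~$c$ we have $c^*\in\calA_i$ iff the largest oscillation of~$c$
on a $\sim_i$-class in~$S_m$ tends to~$0$ as $m\to\infty$.
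Consequently
\begin{equation}\label{eq.slow}
c^*\in\calA_0\cap\calA_1\quad\text{iff}\quad\osc_m(c)\to0,
\end{equation}
where $\osc_m(c)$ is the maximum of $|c(s)-c(t)|$ over adjacent $s,t\in S_m$.

\subsection*{The space and its continuous functions}
For $b\in B$ let $\sim_b$ be $\sim_i$ if $b\in E_i$, and equality if $b$~is on
neither edge.
Let $Y_m$ be the quotient of $B\times S_m$ that identifies $\langle b,s\rangle$
and $\langle b,t\rangle$ when $s\sim_bt$.
Call a clopen neighbourhood~$V$ of~$b$ \emph{small} if it meets no edge that
does not contain~$b$.
If $V$ is small and $A\subseteq S_m$ is a union of $\sim_b$-classes then
$V\times A$ is clopen and saturated.
The images of these sets form a base, so $Y_m$ is a zero-dimensional $P$-space
of weight~$\aleph_2$.

Partition $\N$ into infinite sets~$I_m$.
Since $\aleph_2\le\cee$, Theorem~\ref{thm.vD} lets us assume that
$Y_m\subseteq\cl I_m$.
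Let $j_b(s)\in\betaN$ be the image of $\langle b,s\rangle$, and define
$$
J:B\times S^*\to\Nstar\qquad\text{by}\qquad J(b,x)=\lim_{s\to x}j_b(s).
$$
Our space is $X=J[B\times S^*]$.

\begin{lemma}\label{lem.functions}
The formula $H(b)(x)=g(J(b,x))$ defines a one-to-one correspondence between the
bounded continuous functions $g:X\to\R$ and the bounded locally constant maps
$H:B\to C(S^*)$ that satisfy $H[E_0]\subseteq\calA_0$ and
$H[E_1]\subseteq\calA_1$.
\end{lemma}

\begin{proof}
If $U\subseteq\betaN$ is clopen then $\{s:j_b(s)\in U\}$ is a locally constant
function of~$b$, because $S$~is countable and $B$~is a $P$-space.
So $J$ is continuous.
Given~$g$, the map~$H$ is therefore continuous for the supremum norm, and hence
locally constant.

Suppose $b\in E_i$ and $H(b)=c^*\notin\calA_i$.
Then there are $\varepsilon>0$ and pairs $s_k\sim_it_k$, in different grids for
different~$k$, with $|c(s_k)-c(t_k)|\ge\varepsilon$.
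Let $x$ and~$y$ be the limits of the two sequences along one free ultrafilter.
Then $J(b,x)=J(b,y)$ and $c^*(x)\neq c^*(y)$, which is impossible.

Conversely let $H$ be given, and fix $b$, $x$ and $\varepsilon>0$.
Write $H(b)=c^*$ with $c$ constant on the $\sim_b$-classes, and let $V$ be a
small neighbourhood of~$b$ on which $H$~is constant.
The set $A=\{s:|c(s)-c^*(x)|<\varepsilon\}$ belongs to~$x$ and is a union of
$\sim_b$-classes.
Choose clopen sets $U_m\subseteq\cl I_m$ such that $U_m$ contains the finite set
$j_b[A\cap S_m]$, and $U_m\cap Y_m$ is contained in the image of
$V\times(A\cap S_m)$.
The closure~$U$ of $\bigcup_mU_m$ is a clopen neighbourhood of~$J(b,x)$.
If $J(b',x')\in U$ then $\{s:j_{b'}(s)\in U\}\in x'$, so $b'\in V$ and
$A\in x'$, and hence $|H(b')(x')-H(b)(x)|\le\varepsilon$.
This shows that $g$ is well defined and continuous.
\end{proof}

The lemma extends coordinatewise to maps into~$\R^d$.
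It allows us to construct functions on~$X$ by replacing each value~$a$ of~$H$
with a new value that depends only on~$a$, provided that we stay bounded and
preserve membership of $\calA_0$ and of~$\calA_1$.

\subsection*{The $F$-space property}
Let $a=c^*\in C(S^*)$.
Let $\delta_m$ be the largest oscillation of~$c$ on a $\sim_i$-class in~$S_m$,
taken over those~$i$ for which $a\in\calA_i$; if there is no such~$i$ let
$\delta_m=0$.
Then $\eta_m=\sqrt{\delta_m}+1/m$ tends to~$0$.
On~$S_m$ put
$$
k=\max\{-1,\min\{1,c/\eta_m\}\}.
$$
Then $\bigl|c-k|c|\bigr|\le\eta_m$ on~$S_m$, so $a=k^*|a|$.
If $a\in\calA_i$ then $k$~oscillates by at most $\sqrt{\delta_m}$ on the
$\sim_i$-classes in~$S_m$, so $k^*\in\calA_i$.
By Lemma~\ref{lem.functions}, $X$~is an $F$-space.

\subsection*{The dimension}
We use the maximum norm.
To prove $\dim X\le n$ let $\varepsilon>0$ and
$a=\langle c_0^*,\dots,c_n^*\rangle\in C(S^*)^{n+1}$.
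By (D) and Lemma~\ref{lem.functions} it suffices to find~$a'$ within
$\varepsilon$ of~$a$ such that $\|a'(x)\|\ge\varepsilon$ for all $x\in S^*$, and
$a'\in\calA_i^{n+1}$ whenever $a\in\calA_i^{n+1}$.

If $a\in\calA_i^{n+1}$ for at most one~$i$ then take the~$c_j$ constant on the
classes of that~$\sim_i$, if there is one.
Add $\varepsilon$ to~$c_j$ where $c_j\ge0$ and subtract $\varepsilon$ elsewhere.

In the remaining case we use the argument that bounds the dimension of a Higson
corona by the asymptotic dimension, see~\cite{DKU}.
By~\eqref{eq.slow} there are natural numbers $\ell_m\to\infty$ with
$\ell_m\osc_m(c_j)\to0$ for all~$j$.
The sets
$$
T_{m,j}=\{s\in S_m:\lfloor s_l/\ell_m\rfloor\not\equiv j\pmod{n+1}
          \text{ for all }l\}\qquad(0\le j\le n)
$$
cover~$S_m$, as a point has only $n$~coordinates.
Each $T_{m,j}$ is a union of boxes~$Q$ of diameter at most~$n\ell_m$, at mutual
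distances larger than~$\ell_m$.
Let $\sigma_Q=1$ if $c_j\ge0$ somewhere on~$Q$, and $\sigma_Q=-1$ otherwise.
On~$S_m$ put
$$
c'_j(s)=c_j(s)+\varepsilon\sum_Q\sigma_Q\max\{0,1-2d(s,Q)/\ell_m\}.
$$
The terms of the sum have disjoint supports, so $|c'_j-c_j|\le\varepsilon$ and
$\osc_m(c'_j)\le\osc_m(c_j)+4\varepsilon/\ell_m$.
On~$T_{m,j}$ we have $|c'_j|\ge\varepsilon-n\ell_m\osc_m(c_j)$.
So the functions~$c'_j$ represent a suitable~$a'$.

To prove $\dim X\ge n$ define $\varphi_l(s)=2s_l/m-1$ for $s\in S_m$ and
$1\le l\le n$.
By~\eqref{eq.slow} the constant map on~$B$ with value
$\langle\varphi_1^*,\dots,\varphi_n^*\rangle$ corresponds to a map
$g:X\to\R^n$.
By~(D) it suffices to show that every continuous~$g'$ within~$\frac12$ of~$g$
has a zero.

By~\eqref{eq.plank} the map on~$B$ that corresponds to~$g'$ has a value
$\langle c_1^*,\dots,c_n^*\rangle$ in $(\calA_0\cap\calA_1)^n$, and we may
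assume $|c_l-\varphi_l|\le\frac12$.
Extend $c_l\restr S_m$ to $[0,m]^n$ by multilinear interpolation on the unit
cubes.
The extension is negative on the face $s_l=0$ and positive on the face $s_l=m$.
By the Poincar\'e--Miranda theorem the $n$~extensions have a common zero.
A vertex~$s^m$ of a unit cube that contains this zero satisfies
$|c_l(s^m)|\le\osc_m(c_l)$ for all~$l$.
Hence all~$c_l^*$ vanish at every accumulation point of $\{s^m:m\in\N\}$, and
$g'$ has a zero.
This proves Theorem~\ref{thm.notCH}.

\section{When $\CH$ holds}\label{sec.CH}

Under $\CH$ the space $\Nstar$ has weight~$\aleph_1$, so the two theorems of
this section apply to its subspaces.
Both are proved by treating $\aleph_1$ many clopen sets one at a time, a method
that goes back to Fine and Gillman~\cite{FG}.
In both proofs we replace $K$ by~$\cl X$, and so assume that $X$~is dense.

\subsection*{Arbitrary subspaces}

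\begin{theorem}\label{thm.one}
Let $X$ be a subspace of a compact zero-dimensional $F$-space~$K$.
If every open cover of~$X$ has a subcover of cardinality at most~$\aleph_1$ then
$\dim X\le1$.
\end{theorem}

\begin{proof}
Let $g:X\to\R^2$ be bounded and continuous, and let $\varepsilon>0$.
We find a continuous~$h$ within $9\varepsilon$ of~$g$ whose range lies in a
finite union of line segments.
Such a union is compact and nowhere dense, so arbitrarily small translates
of~$h$ are bounded away from the origin and (D)~applies.

Cover $X$ by non-empty clopen subsets $A_\xi$ ($\xi<\omega_1$) of~$K$ such that
each set $T_\xi=g[A_\xi\cap X]$ has diameter at most~$\varepsilon$.
Take a finite $F\subseteq\R^2$ such that every point of~$g[X]$ is
within~$\varepsilon$ of a point of~$F$.
A \emph{state} is a pair $\langle a,b\rangle\in F^2$ with
$|a-b|\le5\varepsilon$.
For each state fix a continuous map $\psi_{a,b}$ from~$\R^2$ to the
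segment~$[a,b]$ such that
$$
\psi_{a,b}(y)=a\text{ if }|y-b|\le2\varepsilon,
\qquad
\psi_{a,b}(y)=b\text{ if }|y-b|\ge3\varepsilon .
$$
Say that $\langle a,b\rangle$ \emph{fits}~$\xi$ if $|y-b|\le4\varepsilon$ for
all $y\in T_\xi$.
In that case $|\psi_{a,b}(y)-y|\le9\varepsilon$ on~$T_\xi$.
Every $\xi$ is fitted by a state of the form $\langle c,c\rangle$.

The key point is this:
\begin{itemize}
\item[$(*)$] if $\langle a,b\rangle$ fits~$\eta$ and
$A_\eta\cap A_\xi\neq\emptyset$ then there is a state that fits~$\xi$ and whose
map agrees with~$\psi_{a,b}$ on~$T_\xi$.
\end{itemize}
To see this, assume that $\langle a,b\rangle$ itself does not fit~$\xi$.
Then all points of~$T_\xi$ are farther than~$3\varepsilon$ from~$b$, so
$\psi_{a,b}$ has the constant value~$b$ on~$T_\xi$.
As $X$ is dense there is $y\in T_\eta\cap T_\xi$; take $c\in F$ with
$|c-y|\le\varepsilon$.
Then $|b-c|\le5\varepsilon$ and all of~$T_\xi$ is within $2\varepsilon$ of~$c$.
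So $\langle b,c\rangle$ is a state that fits~$\xi$, and $\psi_{b,c}$ also has
the constant value~$b$ on~$T_\xi$.

By recursion on~$\xi$ we define $h$ on $A_\xi\cap X$, together with a finite
clopen partition of~$A_\xi$ indexed by states that fit~$\xi$, such that
$h=\psi_{a,b}\circ g$ on the trace on~$X$ of the cell with index
$\langle a,b\rangle$.

At stage~$\xi$ write $A_\xi\cap\bigcup_{\eta<\xi}A_\eta$ as a disjoint union of
countably many non-empty clopen sets, each contained in a cell of an earlier
partition.
By~$(*)$ we can assign to each of these pieces a state $\langle a,b\rangle$ that
fits~$\xi$ and for which $h=\psi_{a,b}\circ g$ on the trace of that piece.
Uniting the pieces with the same state gives finitely many disjoint cozero
subsets of~$A_\xi$.
Expand these to a clopen partition of~$A_\xi$ and define $h$ accordingly; this
agrees with the earlier values.
If there are no pieces, use a single state that fits~$\xi$.

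The resulting map is continuous on each $A_\xi\cap X$, and it is as required.
\end{proof}

\subsection*{Subspaces that are $F$-spaces}

\begin{theorem}\label{thm.zero}
Let $K$ be a compact zero-dimensional $F$-space of weight at most~$\aleph_1$.
Then every $F$-space $X\subseteq K$ is strongly zero-dimensional.
\end{theorem}

All closures below are taken in~$K$.
Note that $K$ and its closed subspaces have at most $\aleph_1$ clopen sets.
For a cozero set~$N$ of~$X$ put
$$
\Omega(N)=\bigcup\{\cl N\cap\cl\Sigma:
   \Sigma\text{ is a cozero set of $K$ and }\Sigma\cap\cl N=\emptyset\}.
$$
These are the points at which a recursive construction of a clopen set that
misses~$N$ could get stuck.

\begin{lemma}\label{lem.omega}
$X\cap\cl\Omega(N)=\emptyset$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega(N)$ and $G=\cl\Omega$.
As $X$ is dense, $N$~lies in the interior of~$\cl N$.
This interior misses~$\Omega$, so $N\cap G=\emptyset$.
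Let $N=\{x:\varphi(x)>0\}$ with $\varphi:X\to[0,1]$ continuous, and for
$j\in\omega$ put
$$
M_j=\{x:2^{-j-1}<\varphi(x)<2^{-j+1}\},\qquad Z_j=\cl M_j .
$$
The $M_j$ cover~$N$, and $M_i\cap M_j=\emptyset$ when $|i-j|\ge2$.

We first show
\begin{equation}\label{eq.dense}
G=\cl\bigcup_j(\Omega\cap Z_j).
\end{equation}
Let $z\in\cl N\cap\cl\Sigma$, with $\Sigma$ as in the definition of~$\Omega$,
and let $U$ be a clopen neighbourhood of~$z$.
The $\sigma$-compact set $\bigcup_j(U\cap Z_j)$ has $z$ in its closure.
By Lemma~\ref{lem.Pset} it meets~$\cl\Sigma$, and so it meets~$\Omega$.
This proves~\eqref{eq.dense}.

Next we fix~$j$ and find a relatively clopen subset~$C_j$ of~$M_j$ with
\begin{equation}\label{eq.halves}
\Omega\cap Z_j\subseteq\cl C_j\cap\cl(M_j\setminus C_j).
\end{equation}
Enumerate the clopen subsets of~$Z_j$ as $\langle U_\xi:\xi<\omega_1\rangle$.
We colour some clopen subsets of~$Z_j$ that miss~$G$ red or blue, at most two at
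each stage, keeping red sets disjoint from blue sets.
At stage~$\xi$ let $R$ and~$B$ be the unions of the red and of the blue sets so
far; these are disjoint cozero sets of the $F$-space~$Z_j$.

If $U_\xi\cap G=\emptyset$ then split $U_\xi$ into a red clopen set that
contains $U_\xi\cap R$ and a blue one that contains $U_\xi\cap B$.

If $U_\xi$ meets~$\Omega$ then take $z\in U_\xi\cap\cl\Sigma$, with $\Sigma$ as
in the definition of~$\Omega$.
Since $Z_j\cap\cl\Sigma\subseteq G$, the $\sigma$-compact set $R\cup B$ misses
$\cl\Sigma$.
By Lemma~\ref{lem.Pset} we have $z\notin\cl(R\cup B)$.
As $z\in\cl M_j\setminus M_j$, the set $U_\xi\setminus\cl(R\cup B)$ contains two
points of~$M_j$.
Take disjoint clopen neighbourhoods of these points in~$Z_j$ that are contained
in $U_\xi\setminus(G\cup\cl(R\cup B))$, and colour one red and the other blue.

In all other cases do nothing.
In the end $Z_j\setminus G$, which contains~$M_j$, is partitioned into an open
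red part and an open blue part.
The red part~$C_j$ of~$M_j$ satisfies~\eqref{eq.halves}.

Finally, $\bigcup_{j\text{ even}}C_j$ and
$\bigcup_{j\text{ even}}(M_j\setminus C_j)$ are disjoint cozero sets of the
$F$-space~$X$, so no point of~$X$ is in the closure of both.
By~\eqref{eq.halves} the closure of $\bigcup_{j\text{ even}}(\Omega\cap Z_j)$
misses~$X$.
The same holds for the odd indices, and \eqref{eq.dense} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.zero}]
Let $P$ and $N$ be disjoint cozero sets of~$X$; it suffices to separate them by
a clopen set.
By Lemma~\ref{lem.omega}, and because $X$ is an $F$-space, the open set
$$
O=K\setminus\bigl((\cl P\cap\cl N)\cup\cl\Omega(P)\cup\cl\Omega(N)\bigr)
$$
contains~$X$.
Write $O=\bigcup_{\xi<\omega_1}A_\xi$ with each $A_\xi$ clopen in~$K$.
We recursively split $A_\xi$ into clopen sets $C_\xi$ and~$D_\xi$ such that
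$C_\xi$ misses~$\cl N$, $D_\xi$ misses~$\cl P$, and
$C_\xi\cap D_\eta=\emptyset$ for all $\xi$ and~$\eta$.

At stage~$\xi$ the sets $C=\bigcup_{\eta<\xi}C_\eta$ and
$D=\bigcup_{\eta<\xi}D_\eta$ are disjoint cozero sets of~$K$, so their closures
are disjoint.
Also $\cl C\cap\cl N\subseteq\Omega(N)$ and $\cl D\cap\cl P\subseteq\Omega(P)$.
Hence the compact sets $A_\xi\cap(\cl C\cup\cl P)$ and
$A_\xi\cap(\cl D\cup\cl N)$ are disjoint.
Let $\{C_\xi,D_\xi\}$ be a clopen partition of~$A_\xi$ that separates them, with
the former inside~$C_\xi$.

The set $X\cap\bigcup_\xi C_\xi$ is clopen in~$X$, contains~$P$ and misses~$N$.
\end{proof}

\section{Some consequences and questions}\label{sec.questions}

\subsection*{Equivalents of $\CH$}
Theorems \ref{thm.subspace}, \ref{thm.notCH}, \ref{thm.one} and~\ref{thm.zero}
determine the covering dimensions of the non-empty subspaces of~$\Nstar$.
Under~$\CH$ they are $0$ and~$1$, and only $0$ for $F$-spaces.
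Otherwise all values occur, even for $F$-spaces.
In particular we have the following.

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item The Continuum Hypothesis.
\item Every subspace of $\Nstar$ has covering dimension at most~$1$.
\item Every subspace of $\Nstar$ has finite covering dimension.
\item Every subspace of $\Nstar$ that is an $F$-space is strongly
      zero-dimensional.
\end{enumerate}
\end{corollary}

This may be compared with Dow's theorem~\cite{Dow} that $\CH$ is equivalent to
the statement that open subspaces of $F$-spaces of weight~$\cee$ are $F$-spaces.

\subsection*{Questions}
Under $\CH$ the space of section~\ref{sec.small} is an $F$-space of
weight~$\aleph_1$ with $\operatorname{ind}X=0$ and $\dim X=1$.
We have not been able to make the gap larger at this weight.
By Theorems \ref{thm.one} and~\ref{thm.zero} a space with a larger gap cannot be
found inside~$\Nstar$.

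\begin{question}
Assuming $\CH$, does every zero-dimensional $F$-space of weight~$\aleph_1$ have
covering dimension at most~$1$?
\end{question}

The space of section~\ref{sec.small} is not normal.
The ends of the rows of its root form a countable closed discrete set.
Normality would expand this set to a discrete family of clopen sets, and so
yield a clopen set that separates the left ends from the right ends.

\begin{question}
Assuming $\CH$, is every normal zero-dimensional $F$-space of weight~$\aleph_1$
strongly zero-dimensional?
\end{question}

\end{document}
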